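\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Xb}{{\mathcal X_b}}
\newcommand{\Xs}{{\mathcal X_s}}
\newcommand{\VA}{V^{(2A)}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\ad}{{\rm ad}}

\title[The $2A$-Majorana representation of $A_{12}$]{A short proof of the uniqueness of the $2A$-Majorana representation of $A_{12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchi, Ivanov and Mainardis proved that $A_{12}$ has a unique Majorana representation on its involutions of cycle types $2^2$ and $2^6$, that this representation is $2$-closed of degree $3960$, and they found its irreducible constituents. Their proof depends on machine computation and on the Majorana representations of smaller alternating groups.

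We give a proof that uses neither and can be checked by hand. Multiplying a linear relation among sixteen axes by one further axis, we identify the $2$-closure, modulo the span of the axes, with the fifth exterior power of the standard module. Closure then follows from the fusion law, and uniqueness from a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a commutative real algebra with a positive definite symmetric bilinear form such that $(uv,w)=(u,vw)$ for all $u,v,w\in V$. For an idempotent $a$, let $V_\mu$ be the $\mu$-eigenspace of $\ad(a)\colon v\mapsto av$. We say that $a$ \emph{obeys the fusion law} if $V=V_1\oplus V_0\oplus V_{1/4}\oplus V_{1/32}$ and $V_\lambda V_\mu$ lies in the sum of the eigenspaces listed in the following table.
$$
\begin{array}{c|cccc}
 &1&0&1/4&1/32\\ \hline
1&1&\emptyset&1/4&1/32\\
0&\emptyset&0&1/4&1/32\\
1/4&1/4&1/4&1,0&1/32\\
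1/32&1/32&1/32&1/32&1,0,1/4
\end{array}
$$
The linear map that is $-1$ on $V_{1/32}$ and $1$ on the other eigenspaces is then an isometric automorphism, the \emph{Miyamoto involution} of $a$. If also $(a,a)=1$ and $a$ is \emph{primitive}, that is $V_1=\R a$, then $a$ is an \emph{axis}. A \emph{Majorana algebra} is an algebra $V$ as above that is generated by axes and satisfies Norton's inequality $(uu,vv)\geq(uv,uv)$. These axioms are due to Ivanov~\cite{Iva}, and their model is the Griess algebra~\cite{Co}.

\medskip
\noindent{\bf Norton--Sakuma Theorem} (\cite{No96,Sak,IPSS}){\bf .} {\it Two distinct axes $a_0,a_1$ of a Majorana algebra generate an algebra of one of the eight types in Table~\ref{NS}. This algebra is spanned by the vectors that occur in its row.}
\medskip

In Table~\ref{NS}, $t_0$ and $t_1$ are the Miyamoto involutions of $a_0$ and $a_1$, $\rho=t_0t_1$, and $a_{\epsilon+2i}=a_\epsilon^{\rho^i}$ for $\epsilon\in\{0,1\}$. In type $NX$ the indices are read modulo $N$, and the formulas are invariant under the substitutions $i\mapsto j\pm i$. The axes $a_0,a_2$ generate an algebra of type $2B$, $2A$, $3A$ in types $4A$, $4B$, $6A$ respectively. In type $6A$ the axes $a_0,a_3$ generate an algebra of type $2A$. The vectors $u_\rho,v_\rho,w_\rho$ are the $3$-, $4$- and $5$-\emph{axes}. They do not change when $\rho$ is inverted, and $w_{\rho^2}=-w_\rho$.

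\begin{table}[ht]
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|l|}
\hline
\mbox{Type}&\mbox{Products}&256(a_0,a_1)&\mbox{Other inner products}\\ \hline
2A&a_0a_1=\frac18(a_0+a_1-a_\rho)&32&\\ \hline
2B&a_0a_1=0&0&\\ \hline
3A&a_0a_1=\frac1{32}(2a_0+2a_1+a_{-1})-\frac{135}{2^{11}}u_\rho&13&(a_0,u_\rho)=\frac14\\
 &a_0u_\rho=\frac19(2a_0-a_1-a_{-1})+\frac5{32}u_\rho&&(u_\rho,u_\rho)=\frac85\\ \hline
3C&a_0a_1=\frac1{64}(a_0+a_1-a_{-1})&4&\\ \hline
4A&a_0a_1=\frac1{64}(3a_0+3a_1+a_{-1}+a_2-3v_\rho)&8&(a_0,v_\rho)=\frac38\\
 &a_0v_\rho=\frac1{16}(5a_0-2a_1-2a_{-1}-a_2+3v_\rho)&&(v_\rho,v_\rho)=2\\ \hline
4B&a_0a_1=\frac1{64}(a_0+a_1-a_{-1}-a_2+a_{\rho^2})&4&\\ \hline
5A&a_0a_1=\frac1{2^7}(3a_0+3a_1-a_{-1}-a_2-a_{-2})+w_\rho&6&(a_0,w_\rho)=0\\
 &a_0w_\rho=\frac7{2^{12}}(a_1+a_{-1}-a_2-a_{-2})+\frac7{32}w_\rho&&(w_\rho,w_\rho)=\frac{875}{2^{19}}\\ \hline
6A&a_0a_1=\frac1{64}(a_0+a_1-a_{-1}-a_2-a_{-2}-a_3+a_{\rho^3})&5&\\
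 &\qquad\qquad+\frac{45}{2^{11}}u_{\rho^2}&&\\ \hline
\end{array}
$$}
\caption{The Norton--Sakuma algebras (only the constants we use)}\label{NS}
\end{table}

Let $G$ be a group generated by a normal set $\T$ of involutions. Following~\cite{FIM}, a \emph{Majorana representation} $(G,\T,V,\phi,\psi)$ consists of an action $\phi$ of $G$ by isometric automorphisms on a Majorana algebra $V$ and an injection $\psi\colon t\mapsto a_t$ of $\T$ into the set of axes, such that:
\begin{enumerate}
\item[M1] the $a_t$ generate $V$;
\item[M2] $a_t^g=a_{t^g}$ for $t\in\T$ and $g\in G$;
\item[M3] $t$ acts as the Miyamoto involution of $a_t$;
\item[M4] $a_r,a_s$ generate an algebra of type $2A$ exactly when $rs\in\T$, and then its third axis is $a_{rs}$;
\item[M5] in types $3A$, $4A$ and $5A$, the vector $u_\rho$, $v_\rho$ or $w_\rho$ given by $a_r,a_s$ depends only on $\rho=rs$.
\end{enumerate}
A sixth axiom in~\cite{FIM} records the inclusions between Norton--Sakuma algebras listed above. Two representations with the same $G$ and $\T$ are \emph{equivalent} if there is an isometric algebra isomorphism that matches the axes $a_t$.

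The action of the Monster on the Griess algebra is a Majorana representation with $\T$ the class $2A$ (\cite[Proposition 8.6.2]{Iva}, \cite{No96}). By restriction, every subgroup generated by $2A$-involutions has a Majorana representation, said to be \emph{based on} its embedding. A Majorana representation of $G$ is a \emph{$2A$-Majorana representation} if $\T$ is the preimage of the class $2A$ under some embedding of $G$ in the Monster. The centraliser in the Monster of a subgroup $A_5$ of type $(2A,3A,5A)$ is isomorphic to $A_{12}$. The involutions of $A_{12}$ that fall into the class $2A$ are those of cycle types $2^2$ and $2^6$ (\cite{No98}; see also \cite[Table~3]{BrI}).

Majorana representations of $A_5$ were studied by Ivanov and Seress~\cite{IS}, and those of $A_6$ and $A_7$ by Ivanov~\cite{A67}. For $A_{12}$, Castillo-Ramirez and Ivanov~\cite{CRI} studied the span of the axes and found linear relations involving the $3$-, $4$- and $5$-axes. Building on this, Franchi, Ivanov and Mainardis proved the following theorem \cite[Theorem~1]{FIM}, of which we give a new proof. Here $S^\lambda$ is the Specht module of the partition $\lambda$ (see~\cite{J}), restricted to $A_{12}$.

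\begin{theorem}\label{main}
Up to equivalence, $A_{12}$ has exactly one $2A$-Majorana representation $(A_{12},\T,V,\phi,\psi)$. It has the following properties.
\begin{enumerate}
\item It is based on the embedding of $A_{12}$ in the Monster as the centraliser of a subgroup $A_5$ of type $(2A,3A,5A)$.
\item $V$ has dimension $3960$, and its decomposition into irreducibles is
$$
S^{(12)}\oplus S^{(11,1)}\oplus S^{(10,2)}\oplus S^{(9,3)}\oplus S^{(8,4)}\oplus S^{(8,2^2)}\oplus S^{(6,2^3)}\oplus S^{(4^3)}\oplus S^{(7,1^5)}.
$$
\item $V$ is $2$-closed, that is, spanned by the products $a_ra_s$. It is also spanned by the axes $a_t$ and the $3$-axes $u_\rho$ with $\rho$ of cycle type $3^2$.
\end{enumerate}
\end{theorem}

The nine degrees are $1$, $11$, $54$, $154$, $275$, $616$, $1925$, $462$, $462$. (Table~2 of the arXiv version of~\cite{FIM} also lists $(9,2,1)$. This is a misprint, as that module is shown there to lie in the radical.)

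The proof in~\cite{FIM} tabulates the inner products of the $3$-axes of type $3^2$, over $31$ orbitals, and computes the corresponding eigenvalues. It removes the $4$-axes through a machine construction of a $204$-dimensional subalgebra, and it derives closure from the representation of $A_7$ and explicit bases of Specht modules. None of these steps occurs below. Besides the Norton--Sakuma Theorem and the above facts on the Monster, we quote only classical material: basic representation theory of $S_{12}$, the eigenvalues of two association schemes, and a theorem of Jordan on primitive groups.

Several ingredients are not ours. The plan of first finding the $2$-closure and then proving it closed, and the use of the eigenvalues of the scheme on the involutions of type $2^6$, come from~\cite{FIM}. Lemma~\ref{pas} is Pasechnik's relation~\cite{A67}. Lemmas~\ref{five} and~\ref{wlemma}(1) recover parts of what is known for $A_5$ from \cite{No96,IS}, and Lemma~\ref{wlemma}(2) is in~\cite{CRI}. Lemma~\ref{frame} is an instance of the familiar fact that two Virasoro frames have the same sum (compare~\cite{DLMN}). Lemma~\ref{four} was suggested by the symmetric square of the Leech lattice inside the Griess algebra. Section~\ref{closure} uses Seress' lemma and a form of the resurrection principle, both from~\cite{IPSS}. We prove all of these in the form we need.

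\section{Strategy}\label{strategy}

From now on $G=A_{12}$ acts on $\Omega=\{1,\dots,12\}$, and permutations are multiplied from left to right. Let $\Xb$ and $\Xs$ be the sets of involutions of cycle types $2^2$ and $2^6$.

The \emph{graph} of two involutions $r,s$ has vertex set $\Omega$, and its edges are the transpositions of $r$ and of $s$, in two colours. A component that is a path on $k$ vertices contributes a $k$-cycle to $rs$, and a circuit on $2k$ vertices contributes two $k$-cycles. So for distinct $r,s\in\Xb\cup\Xs$ the cycle type of $rs$ appears in the following table, which defines the \emph{type of the pair} $r,s$.
\begin{equation}\label{types}
\begin{array}{c|c|c|c|c|c|c}
2A&2B&3A&4A&4B&5A&6A\\ \hline
2^2,\ 2^6&2^4&3,\ 3^2,\ 3^4&4^2,\ 4^22^2&4\,2,\ 4\,2^3&5,\ 5^2&3\,2^2,\ 3^22^2,\ 6\,2^3,\ 6^2
\end{array}
\end{equation}

For the uniqueness argument it is convenient to drop primitivity. Let $V$ be a commutative real algebra with a positive definite form satisfying $(uv,w)=(u,vw)$, on which $G$ acts by isometric automorphisms. We call $V$ \emph{admissible} if it has idempotents $a_t$ of length $1$, indexed by $t\in\Xb\cup\Xs$, that obey the fusion law and satisfy M1--M5, and if any two of them generate the Norton--Sakuma algebra of the type given by~\eqref{types}. We still call the $a_t$ axes. Put
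$$
\VA=\langle a_t\rangle,\qquad V^\circ=\langle a_ra_s\rangle,\qquad Q=V^\circ/\VA ,
$$
where the brackets denote linear span. Every Norton--Sakuma algebra generated by two of the $a_t$ lies in $V^\circ$.

Section~\ref{shape} shows that a $2A$-Majorana representation is admissible. In the later sections $V$ is an arbitrary admissible algebra. We prove three linear relations in Section~\ref{inner} and decompose $\VA$ in Section~\ref{span}. The main step is Section~\ref{quotient}, where we show that $Q\cong S^{(7,1^5)}$. Section~\ref{closure} proves that $V=V^\circ$. Thus all admissible algebras have the same dimension, and this forces uniqueness.

We do not assume that $S_{12}$ acts on $V$. However, \eqref{types} is invariant under $S_{12}$. Hence an argument given for particular points of $\Omega$ remains valid after any relabelling of the points.

\section{The shape}\label{shape}

\begin{proposition}\label{adm}
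Let $(G,\T,V,\phi,\psi)$ be a Majorana representation with $\Xs\subseteq\T$, for instance a $2A$-Majorana representation. Then $\T=\Xb\cup\Xs$ and $V$ is admissible.
\end{proposition}

\begin{proof}
Since $\psi$ is injective and equivariant, $a_r$ and $a_s$ generate an algebra of type $NX$ with $N=|rs|$. Two involutions of type $2^4$ can have a $9$-cycle as their product, so these are not in $\T$. There are $r,s\in\Xs$ with $rs$ of type $3^22^2$. Their $6A$-algebra contains a $2A$-algebra, so $(rs)^3\in\T$ by M4. Hence $\T=\Xb\cup\Xs$.

For $N=2$ the type is decided by M4. For $N=4$ it is decided by the subalgebra generated by $a_0$ and $a_2$, and so by whether $(rs)^2\in\T$. It remains to exclude $3C$.

Let $|rs|=3$. We find $c\in\T$ commuting with $r$ and $s$ such that $cr\in\T$. If $rs$ is a $3$-cycle, we may take $r=(1,2)(4,5)$, $s=(1,3)(4,5)$ and $c=(4,5)(6,7)$. Otherwise the graph of $r,s$ contains two paths on three vertices, two double edges, or two hexagons. Let $c$ be an involution that interchanges these two components and preserves the colours. In the first case, multiply it by three disjoint transpositions on the six isolated points. Then $c\in\T$ and $cr\in\Xs$.

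Now $t=c\,rsr$ is conjugate to $cr$, so it lies in $\T$. Moreover $|rt|=6$ and $trt=s$. Thus $a_r$ and $a_s$ are the axes $a_0$ and $a_2$ of a $6A$-algebra, and they generate a $3A$-algebra.
\end{proof}

From now on $\T=\Xb\cup\Xs$ and $V$ is admissible.

\section{The inner products}\label{inner}

The first three lemmas rest on positive definiteness: a linear combination of vectors that is orthogonal to each of them is zero.

\begin{lemma}\label{frame}
Let $Y\subset\Omega$ have size $4$. Let $E\leq G$ be an elementary abelian group of order $8$ that fixes $Y$ pointwise and is regular on $\Omega\setminus Y$. Then $\Sigma_y=\sum_{x\in E}a_{xy}$ is the same vector for all three $y\in\Xb$ with support $Y$.
\end{lemma}

\begin{proof}
Two distinct elements of $Ey$ form a pair of type $2B$, so $(\Sigma_y,\Sigma_y)=8$. If $y\neq y'$, an element of $Ey$ and an element of $Ey'$ form a pair of type $2A$, so $(\Sigma_y,\Sigma_{y'})=64/8=8$. Hence $\Sigma_y-\Sigma_{y'}$ has length $0$.
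\end{proof}

\begin{lemma}\label{pas}
Let $\langle\rho,\sigma\rangle\leq G$ be elementary abelian of order $9$ and inverted by $t\in\T$. Then
$$
45(u_\rho+u_\sigma+u_{\rho\sigma}+u_{\rho\sigma^{-1}})=32\sum_{r\in t\langle\rho,\sigma\rangle}a_r .
$$
\end{lemma}

\begin{proof}
By M5, each of the nine axes has inner product $1/4$ with each of the four $3$-axes. Let $u$ and $u'$ be the $3$-axes of two different subgroups of order $3$, and let $a_0,a_1$ be two of the nine axes whose $3$-axis is $u'$. Then
$$
(u,a_0a_1)=(a_0u,a_1)=\tfrac19(2-1-1)\tfrac{13}{256}+\tfrac5{32}\cdot\tfrac14=\tfrac5{128}.
$$
Expanding $a_0a_1$ instead gives $\frac5{128}-\frac{135}{2^{11}}(u,u')$, so $(u,u')=0$. Both sides of the relation now have inner product $45$ with each of the nine axes and $72$ with each of the four $3$-axes.
\end{proof}

\begin{lemma}\label{four}
Let $r,s$ be a pair of type $4A$, and put $\rho=rs$ and $z=\rho^2$. Suppose that $c\in\T$ commutes with $r$ and $s$, and that $rc,sc,zc\in\T$. Put $\mathcal B=r\langle z,c\rangle\cup s\langle z,c\rangle$. Then
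$$
\tfrac32(v_\rho+v_{\rho c})=\sum_{t\in\mathcal B}a_t-a_c-a_{zc}.
$$
\end{lemma}

\begin{proof}
Write $v=v_\rho$ and $v'=v_{\rho c}$, and let $t\in\mathcal B$. The axis $a_t$ is orthogonal to $a_{tz}$. It has inner product $1/8$ with $a_{tc}$, $a_{tzc}$, $a_c$ and $a_{zc}$, and $1/32$ with the four axes of the other coset. Also $(a_c,a_{zc})=0$. By M5, $v$ is the $4$-axis of both pairs $r,s$ and $rc,sc$, and $v'$ is that of $r,sc$ and $rc,s$. Hence $(a_t,v)=(a_t,v')=3/8$.

Expanding $a_ra_s$ and $a_sa_c$ in $(a_ra_s,a_c)=(a_r,a_sa_c)$ gives
$$
\tfrac1{64}\bigl(1-3(v,a_c)\bigr)=\tfrac18\bigl(\tfrac1{32}+\tfrac18-\tfrac1{32}\bigr),
$$
so $(v,a_c)=0$. In the same way both $v$ and $v'$ are orthogonal to $a_c$ and $a_{zc}$. Next, $(a_ra_{sc},v)=(a_{sc},a_rv)$ gives
$$
\tfrac1{64}\bigl(3-3(v,v')\bigr)=\tfrac1{16}\bigl(\tfrac5{32}-\tfrac28-\tfrac28-\tfrac1{32}+\tfrac98\bigr)=\tfrac3{64},
$$
so $(v,v')=0$. Both sides of the relation therefore have inner product $9/8$ with each $a_t$, $0$ with $a_c$ and $a_{zc}$, and $3$ with $v$ and $v'$.
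\end{proof}

The last lemma will show that $Q\neq0$.

\begin{lemma}\label{five}
Let $\mathcal C$ be a conjugacy class of $5$-cycles of the alternating group $H$ on $\{1,\dots,5\}$. Then $\sum_{\rho\in\mathcal C}w_\rho\neq0$.
\end{lemma}

\begin{proof}
The sum is twice a sum of six vectors, one for each subgroup of order $5$, and $H$ permutes these subgroups $2$-transitively. It is enough to show that the $5$-axes $w,w'$ of two different subgroups satisfy $(w,w)\pm5(w,w')\neq0$, that is,
$$2^{19}(w,w')\neq\pm175.$$

Let $a_i$, with $i$ modulo $5$, be the axes of the $5A$-algebra of $w$. Any other involution of $H$, with axis $b$, commutes with the involution of exactly one $a_j$. The numbers $256(b,a_{j\pm1})$ and $256(b,a_{j\pm2})$ are $13$ and $6$ in some order. (Two distinct involutions of $H$ have a product of order $3$ exactly when they share a transposition, and each transposition occurs in the involution of exactly one $a_i$.) Put $\epsilon(b)=1$ if the order is $13,6$, and $\epsilon(b)=-1$ otherwise. The third axis $b'$ of the $2A$-algebra of $a_j$ and $b$ has $\epsilon(b')=-\epsilon(b)$. Expanding $a_ja_{j+1}$ in $(a_ja_{j+1},b)=\frac18(a_{j+1},a_j+b-b')$ gives
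$$
2^{15}(w,b)=\begin{cases}208-110&\text{if }\epsilon(b)=1,\\ -16-82&\text{if }\epsilon(b)=-1.\end{cases}
$$
Thus $(w,b)=49\,\epsilon(b)/2^{14}$.

The $5A$-algebra of $w'$ shares one axis with that of $w$. Call its axes $b_i$, with $b_0=a_0$. Since $256(b_1,a_0)=6$, the index $j$ that belongs to $b_1$ is $\pm2$ if $\epsilon(b_1)=1$, and $\pm1$ if $\epsilon(b_1)=-1$. In both cases
$$256(a_1+a_{-1}-a_2-a_{-2},b_1)=-26\,\epsilon(b_1).$$
The involution of $a_0$ fixes $w$, so $(w,b_{-i})=(w,b_i)$. Now $(w,a_0b_1)=(a_0w,b_1)$ gives
$$
2^{19}(w,w')=(343-91)\,\epsilon(b_1)-\tfrac{49}2\bigl(\epsilon(b_1)-\epsilon(b_2)\bigr)\in\{\pm252,\pm203\}.\qedhere
$$
\end{proof}

\section{The submodule $\VA$}\label{span}

The Gram matrix of the axes is $S_{12}$-invariant and the form is positive definite. Hence $S_{12}$ acts isometrically on $\VA$ by permuting the axes. We use two classical results.

First, the permutation module of $S_{12}$ on $\Xs$ is $\bigoplus_{\kappa\vdash6}S^{2\kappa}$. For $\nu\vdash6$, the adjacency matrix of the relation ``$rs$ has cycle type $\nu\cup\nu$'' acts on $S^{2\kappa}$ as the coefficient of the power sum $p_\nu$ in the zonal polynomial $Z_\kappa=p_1^6+\cdots$ \cite[Chapter VII, \S2]{Mac}. These coefficients are tabulated in~\cite{JaZ}, and Table~\ref{zonal} reproduces six rows.

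Second, the permutation module on the $4$-subsets of $\Omega$ is $\bigoplus_{k=0}^4S^{(12-k,k)}$. The adjacency matrix of the relation $|Y\cap Y'|=4-i$ acts on $S^{(12-k,k)}$ as $\sum_j(-1)^j\binom kj\binom{4-k}{i-j}\binom{8-k}{i-j}$ \cite[\S III.2]{BI}. These values are in Table~\ref{johnson}.

\begin{table}[ht]
{\footnotesize
$$
\arraycolsep=2.6pt
\begin{array}{|c|r|rrrrrrrrrrr|r|}
\hline
\lambda&\dim&1^6&21^4&2^21^2&2^3&31^3&321&3^2&41^2&42&51&6&\mu_\lambda\\ \hline
(12)&1&1&30&180&120&160&960&640&720&1440&2304&3840&70560\\
(10,2)&54&1&19&48&-12&72&80&-64&192&-144&192&-384&600\\
(8,4)&275&1&12&27&30&16&24&-8&-18&108&-144&-48&1440\\
(8,2^2)&616&1&9&-12&-12&22&-60&16&12&-24&-48&96&450\\
(6,2^3)&1925&1&0&-21&6&4&12&16&-6&12&24&-48&720\\
(4^3)&462&1&0&15&30&-20&-60&40&30&-60&24&0&1080\\ \hline
\multicolumn{2}{|c|}{256(a_r,a_s)}&256&32&0&32&13&5&13&8&8&6&5&\\ \hline
\end{array}
$$}
\caption{Eigenvalues on $\Xs$}\label{zonal}
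\end{table}

\begin{table}[ht]
{\footnotesize
$$
\begin{array}{|c|r|rrrrr|r|}
\hline
\lambda&\dim&i=0&1&2&3&4&\theta_\lambda\\ \hline
(12)&1&1&32&168&224&70&30240\\
(11,1)&11&1&20&42&-28&-35&5400\\
(10,2)&54&1&10&-8&-18&15&100\\
(9,3)&154&1&2&-12&14&-5&540\\
(8,4)&275&1&-4&6&-4&1&1080\\ \hline
\multicolumn{2}{|c|}{256(b_Y,b_{Y'})}&960&75&100&45&0&\\ \hline
\end{array}
$$}
\caption{Eigenvalues on $4$-subsets}\label{johnson}
\end{table}

\begin{proposition}\label{VA}
$\VA$ has dimension $3498$ and is isomorphic to
$$
S^{(12)}\oplus S^{(11,1)}\oplus S^{(10,2)}\oplus S^{(9,3)}\oplus S^{(8,4)}\oplus S^{(8,2^2)}\oplus S^{(6,2^3)}\oplus S^{(4^3)}.
$$
\end{proposition}

\begin{proof}
For a $4$-subset $Y$, let $b_Y$ be the sum of the three $a_y$ with $y\in\Xb$ of support $Y$. Put $M=\langle a_s\mid s\in\Xs\rangle$ and $N=\langle b_Y\rangle$. By Lemma~\ref{frame}, $3a_y-b_Y\in M$ for each such $y$. So $\VA=M+N$.

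The matrix $256(a_r,a_s)_{r,s\in\Xs}$ acts on $S^\lambda$ as the scalar $\mu_\lambda$, the dot product of row $\lambda$ of Table~\ref{zonal} with the bottom row. For these six rows
$$\sum\mu_\lambda\dim S^\lambda=2661120=256\cdot10395,$$
which is the whole trace of the matrix. As the matrix is positive semidefinite, its other eigenvalues vanish. Thus $M=\bigoplus M_\lambda$ with $M_\lambda\cong S^\lambda$, over the six partitions in Table~\ref{zonal}.

By~\eqref{types}, for $|Y\cap Y'|=4,3,2,1,0$ the number $256(b_Y,b_{Y'})$ equals, respectively,
$$
3\cdot256+6\cdot32,\qquad 3\cdot13+6\cdot6,\qquad 32+4\cdot4+4\cdot13,\qquad 9\cdot5,\qquad 0 .
$$
The resulting eigenvalues $\theta_\lambda$ in Table~\ref{johnson} are all nonzero. So $N=\bigoplus N_\lambda$ with $N_\lambda\cong S^\lambda$, over the five partitions in that table.

It remains to show that $M_\lambda=N_\lambda$ for $\lambda=(12),(10,2),(8,4)$. Let $P_\lambda$ and $P'_\lambda$ be the orthogonal projections of $\VA$ onto $M_\lambda$ and $N_\lambda$. Then
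$$
256\sum_{s\in\Xs}(\,\cdot\,,a_s)a_s=\sum\mu_\lambda P_\lambda,\qquad
256\sum_Y(\,\cdot\,,b_Y)b_Y=\sum\theta_\lambda P'_\lambda .
$$
Non-isomorphic submodules are orthogonal. Taking the trace of the product of these two operators, we get
$$
\sum_{s,Y}\bigl(256(a_s,b_Y)\bigr)^2=\sum_{\lambda}\mu_\lambda\theta_\lambda\,{\rm tr}(P_\lambda P'_\lambda)\leq\sum_\lambda\mu_\lambda\theta_\lambda\dim S^\lambda ,
$$
where $\lambda$ runs over the three partitions. Equality holds only if $M_\lambda=N_\lambda$ for all three.

For fixed $s$, there are $15$, $240$ and $240$ sets $Y$ containing two, one and none of the transpositions of $s$. For these, $256(a_s,b_Y)$ is $0+32+32$, $4+5+5$ and $8+8+8$ respectively. So the left side is
$$
10395\,(15\cdot64^2+240\cdot14^2+240\cdot24^2)=2564654400 .
$$
The right side is $70560\cdot30240+600\cdot100\cdot54+1440\cdot1080\cdot275$, which is the same number.
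\end{proof}

\section{The module $V^\circ/\VA$}\label{quotient}

Let $r*s$ be the class of $a_ra_s$ in $Q$. Let $\bu(\rho)$, $\bv(\rho)$, $\bw(\rho)$ be the classes of $\frac{45}{2^{11}}u_\rho$, $-\frac3{64}v_\rho$, $w_\rho$. By Table~\ref{NS},
$$
r*s=-3\bu(rs),\quad \bv(rs),\quad \bw(rs),\quad \bu((rs)^2)
$$
for pairs of types $3A$, $4A$, $5A$, $6A$ respectively, and $r*s=0$ in all other cases. We write $\bu(i,j,k\mid l,m,p)$ for $\bu((i,j,k)(l,m,p))$, and omit the second pair of brackets around a single cycle.

With $Y$ and $E$ as in Lemma~\ref{frame}, multiplying $\Sigma_y$ by $a_r$ shows that, for every $r\in\T$,
\begin{equation}\label{F}
F(y):=\sum_{x\in E}r*xy\quad\text{does not depend on }y.
\end{equation}
We shall use four instances of~\eqref{F}.

\begin{lemma}\label{wlemma}
For distinct points $i,j,k,l,m$, the following hold.
\begin{enumerate}
\item $\bw(i,j,k,l,m)$ is an alternating function of its five arguments.
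\item $\bu(i,j,k)=0$, and $\bu(i,j,k\mid l,m,p)$ is alternating in each triple.
\item $\bw(i,j,k,l,m)=\sum_p\bu(i,j,k\mid l,m,p)$, where $p$ runs over the other seven points.
\item $\sum_{p\notin\{i,j,k,l\}}\bw(i,j,k,l,p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r=(1,2)(3,4)$ and $Y=\{2,3,4,5\}$ in~\eqref{F}. As $x$ runs over $E\setminus\{1\}$, the point $p=1^x$ runs over $6,\dots,12$.

For $y=(2,5)(3,4)$ we have $r*y=-3\bu(1,5,2)$, and the other seven pairs $r,xy$ have type $4B$. For $y'=(2,3)(4,5)$ we have $ry'=(1,3,5,4,2)=(1,5,2,3,4)^3$, so $r*y'=-\bw(1,5,2,3,4)$. The other seven pairs $r,xy'$ have type $6A$, with $(rxy')^2=(1,5,2)(3,4,p)$. After relabelling, $F(y)=F(y')$ reads
\begin{equation}\label{R}
\bw(i,j,k,l,m)=3\bu(i,j,k)+\sum_p\bu(i,j,k\mid l,m,p).
\end{equation}
The left side is invariant under cyclic shifts of all five arguments, and the right side under cyclic shifts of the first three. These shifts generate $A_5$. Passing from a $5$-cycle to its square permutes the arguments oddly and changes the sign of $\bw$. This proves (1).

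Lemma~\ref{pas}, with $t=(i,j)(l,m)$, gives
\begin{equation}\label{P}
\bu(i,j,k\mid l,m,p)+\bu(i,j,k\mid m,l,p)=-\bu(i,j,k)-\bu(l,m,p).
\end{equation}
Interchange $l$ and $m$ in~\eqref{R} and add the result to~\eqref{R}. By (1) and~\eqref{P} we obtain
\begin{equation}\label{C}
\bu(i,j,k)+\sum_p\bu(l,m,p)=0 .
\end{equation}
Note that $\bu(i,j,k)$ depends only on the set $\{i,j,k\}$. Let $q$ be one of the seven values of $p$. Exchanging $k$ and $q$ in~\eqref{C} and subtracting gives
$$\bu(i,j,k)-\bu(i,j,q)=\bu(l,m,k)-\bu(l,m,q).$$
Any two pairs in $\Omega\setminus\{k,q\}$ are disjoint from a third, so this difference is a function $\Delta(k,q)$ of $k$ and $q$ alone. Exchanging $l$ and $q$ in~\eqref{C} and subtracting gives $6\Delta(l,q)=0$. Hence $\bu$ is constant on $3$-cycles, and by~\eqref{C} the constant is $0$.

Now (2) and (3) follow from~\eqref{P} and~\eqref{R}. Summing (3) over $m$ gives (4), because the terms cancel in pairs.
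\end{proof}

\begin{lemma}\label{vlemma}
\begin{enumerate}
\item If $\rho$ has cycle type $4^2$ and $y\in\Xb$ is disjoint from $\rho$, then $\bv(\rho y)=-\bv(\rho)$.
\item Let $t\in\Xb$ and $s\in\Xs$ form a pair of type $4A$, and let $g\in\Xb\setminus\{t\}$ have the same support as $t$. Then $(t*s)^g=t*s^g=-t*s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\rho=xx'$, where $x$ and $x'$ are involutions with the same support as $\rho$ that interchange its two orbits of length $4$. Let $y'\in\Xb\setminus\{y\}$ have the same support as $y$. Apply Lemma~\ref{four} to the pair $xy',x'y'$ with $c=y$.

(2) We may take $t=(1,2)(3,4)$, $g=(1,3)(2,4)$ and $s=(1,5)(2,6)(3,7)(4,8)y$, where $y$ has support $\{9,\dots,12\}$. Apply Lemma~\ref{four} to the pair $t,s$ with $c=(1,3)(2,4)(5,7)(6,8)y'$, where $y'$ is as in (1). It gives $t*s=-t*sc$. The involutions $sc$ and $s^g$ agree on $\{1,\dots,8\}$, so $t*sc=t*s^g$ by (1).
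\end{proof}

\begin{lemma}\label{spanned}
$Q$ is spanned by the classes $\bw(i,j,k,l,m)$.
\end{lemma}

\begin{proof}
Let $Q_0$ be their span, a $G$-submodule, and write $\equiv$ for congruence modulo $Q_0$. By~\eqref{types} and Lemma~\ref{wlemma}(2), we must deal with the $3$-axes of types $3^2$ and $3^4$, the $4$-axes, and the $5$-axes of type $5^2$.

\smallskip\noindent\emph{Type $3^2$.}
Take $r=(1,2)(3,4)$ and $Y=\{2,4,5,6\}$. For distinct $p,q\geq5$ put
$$U(p,q)=\bu(1,2,p\mid3,4,q),\qquad h(p,q)=U(p,q)+U(q,p).$$
Let $\Pi$ be a partition of $\{7,\dots,12\}$ into pairs. Choose $E$ to contain the product $x_0$ of $(1,3)$ and the three transpositions given by $\Pi$. As $x$ runs over $E\setminus\{1,x_0\}$, the pair $(p,q)=(1^x,3^x)$ runs over the six ordered pairs with $\{p,q\}\in\Pi$. The terms of~\eqref{F} are as follows.
$$
\begin{array}{c|ccc}
y&r*y&r*x_0y&r*xy\\ \hline
(2,4)(5,6)&0&0&U(q,p)\\
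(2,5)(4,6)&-3U(5,6)&U(6,5)&D(p,q)\\
(2,6)(4,5)&-3U(6,5)&U(5,6)&-D(q,p)
\end{array}
$$
Here $D(p,q)=r*s$ for any $s\in\Xs$ containing $(1,p)(2,5)(3,q)(4,6)$. This is well defined by Lemma~\ref{vlemma}(1), and the last entry comes from Lemma~\ref{vlemma}(2) with $g=(1,3)(2,4)$. By~\eqref{F}, twice the value of $F$ given by the first row is the sum of the other two values. The terms $D$ cancel, leaving
$$h(5,6)+\sum_{\{p,q\}\in\Pi}h(p,q)=0.$$
Averaging over the fifteen choices of $\Pi$ gives
\begin{equation}\label{H}
5h(5,6)+\sum_{7\leq p<q}h(p,q)=0 .
\end{equation}
By Lemma~\ref{wlemma}(3), for every $p\geq5$,
$$\sum_{q\geq5,\ q\neq p}h(p,q)=\bw(1,2,p,3,4)+\bw(3,4,p,1,2)\equiv0.$$
Add these congruences for $p\geq7$ and subtract those for $p=5,6$. This shows that the sum in~\eqref{H} is congruent to $h(5,6)$. Hence $h(5,6)\equiv0$.

So, modulo $Q_0$, the function $\bu(i,j,k\mid l,m,p)$ changes sign when $k$ and $p$ are exchanged. By Lemma~\ref{wlemma}(2) it is then alternating in all six arguments. But exchanging the two triples is an odd permutation that leaves it unchanged. Therefore it is $\equiv0$.

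\smallskip\noindent\emph{Type $3^4$.}
Let $\alpha,\beta,\gamma,\delta$ be disjoint $3$-cycles. Some element of $\Xs$ inverts both $\alpha\beta$ and $\gamma\delta$. So Lemma~\ref{pas} and the previous case give $\bu(\alpha\beta\gamma\delta)\equiv-\bu(\alpha\beta\gamma^{-1}\delta^{-1})$. Thus inverting any two of the four cycles changes the sign. Inverting in turn $\{\beta,\gamma\}$, $\{\gamma,\delta\}$ and $\{\beta,\delta\}$ restores the permutation and changes the sign three times. Hence $\bu(\alpha\beta\gamma\delta)\equiv0$.

\smallskip
In the two remaining cases we take $Y=\{9,\dots,12\}$, $y=(9,10)(11,12)$ and $y'=(9,11)(10,12)$, and let $E$ be generated by
$$
x_1=(1,2)(3,4)(5,6)(7,8),\quad x_2=(1,3)(2,4)(5,7)(6,8),\quad x_3=(1,7)(2,8)(3,5)(4,6).
$$

\noindent\emph{The $4$-axes.}
Take $r=\pi y$ with $\pi=(1,5)(2,7)(3,8)(4,6)$. The terms with $x=1$ in~\eqref{F} vanish. Each $x\in E\setminus\langle x_1,x_2\rangle$ shares exactly one transposition with $\pi$, so $\pi x$ has type $3^2$ and the corresponding terms are $\equiv0$. For $x=x_1,x_2,x_1x_2$ the products $\pi x$ are
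$$
\rho_1=(1,6,3,7)(2,8,4,5),\quad\rho_2=(1,7,4,8)(2,5,3,6),\quad\rho_3=(1,8,2,6)(3,5,4,7).
$$
So $F(y)=F(y')$ gives $\sum\bv(\rho_i)\equiv\sum\bv(\rho_iyy')$. By Lemma~\ref{vlemma}(1),
\begin{equation}\label{V}
\bv(\rho_1)+\bv(\rho_2)+\bv(\rho_3)\equiv0 .
\end{equation}
Let $t_i$ be the restriction of $\rho_i^2$ to $\{1,2,3,4\}$. Then $t_1,t_2,t_3$ are the three elements of $\Xb$ with this support. Each $t_i$ inverts $\rho_i$, so it fixes $\bv(\rho_i)$. Moreover $s_i=t_i\rho_iy\in\Xs$ and $\bv(\rho_i)=-t_i*s_i$. By Lemma~\ref{vlemma}(2), $t_1$ negates $\bv(\rho_2)$ and $\bv(\rho_3)$. Adding~\eqref{V} to its image under $t_1$ gives $\bv(\rho_1)\equiv0$. By conjugation and Lemma~\ref{vlemma}(1), all $4$-axes are $\equiv0$.

\smallskip\noindent\emph{Type $5^2$.}
Take $r=(1,2)(3,5)(4,9)(6,10)(7,11)(8,12)$. By the previous cases, only products of order $5$ contribute to~\eqref{F} modulo $Q_0$. For $r\,xy$ or $r\,xy'$ to have order $5$, the second factor must lie in $\Xs$ and share a transposition with $r$. This forces $x\in\{x_1,x_3\}$. The products $rx_1y$ and $rx_3y$ contain the $2$-cycles $(7,12)$ and $(4,10)$ respectively, whereas
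$$
\rho:=rx_1y'=(3,6,12,7,9)(4,11,8,10,5),\quad \sigma:=rx_3y'=(1,8,10,4,11)(2,7,9,6,12).
$$
Hence $\bw(\rho)\equiv-\bw(\sigma)$. Relabelling by $(1,2)$, which fixes $\rho$, we also get $\bw(\rho)\equiv-\bw(\sigma^{(1,2)})$.

The image of $\bw(\rho)$ in $Q/Q_0$ is therefore fixed by the six $5$-cycles that occur in $\rho$, $\sigma$ and $\sigma^{(1,2)}$. These generate a transitive group. It is primitive, because a $5$-cycle that moved a block of size at least $2$ would move at least ten points. By Jordan's theorem, a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$ \cite[Theorem 13.9]{Wie}. So the image of $\bw(\rho)$ is fixed by $G$. Since $\rho^2$ is conjugate to $\rho$ in $G$ and $\bw(\rho^2)=-\bw(\rho)$, we conclude that $\bw(\rho)\equiv0$.
\end{proof}

\begin{proposition}\label{Q}
$Q\cong S^{(7,1^5)}$, and $Q$ is spanned by the classes of the $3$-axes of type $3^2$.
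\end{proposition}

\begin{proof}
Let $e_1,\dots,e_{12}$ be the natural basis of $\R^{12}$, and put $L=\R^{12}/\langle e_1+\dots+e_{12}\rangle$. Recall that $\bigwedge^kL\cong S^{(12-k,1^k)}$. By Lemma~\ref{wlemma}(1) and (4) and Lemma~\ref{spanned}, the rule
$$
e_i\wedge e_j\wedge e_k\wedge e_l\wedge e_m\mapsto\bw(i,j,k,l,m)
$$
defines a surjective $G$-homomorphism from $\bigwedge^5L\cong S^{(7,1^5)}$ to $Q$. This module is irreducible for $G$, since its partition is not self-conjugate.

To see that $Q\neq0$, antisymmetrise $w_{(i,j,k,l,m)}$ over its five indices. This defines a $G$-homomorphism from $\bigwedge^5\R^{12}\cong S^{(7,1^5)}\oplus S^{(8,1^4)}$ to $V^\circ$. It sends $e_1\wedge\dots\wedge e_5$ to ten times a sum as in Lemma~\ref{five}, so it is nonzero. Neither of these two partitions, nor the conjugate of either, occurs in Proposition~\ref{VA}. Hence the image is not contained in $\VA$.

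The last assertion follows from Lemma~\ref{wlemma}(3).
\end{proof}

\section{Closure of $V^\circ$}\label{closure}

Let $r,r'\in\Xb$. By Lemma~\ref{wlemma}, the class $r*r'$ can be read off, up to sign, from the graph of $r,r'$. If its edges form a path on $i,j,k,l,m$, the class is $\pm\bw(i,j,k,l,m)$. If they form two paths, on $i,j,k$ and on $l,m,p$, it is $\pm3\bu(i,j,k\mid l,m,p)$. Otherwise it is $0$.

\begin{lemma}\label{bit}
$a_tV^\circ\subseteq V^\circ$ for every $t\in\Xb$.
\end{lemma}

\begin{proof}
We may take $t=(1,2)(3,4)$. Call a class $v+\VA\in Q$ \emph{good} if $a_tv\in V^\circ$. This does not depend on the representative $v$, and the good classes form a subspace invariant under $C_G(t)$. The following classes are good.
\begin{enumerate}
\item[(a)] $q-q^t$ for $q\in Q$, since $v-v^t$ is a $\frac1{32}$-eigenvector of $\ad(a_t)$. Hence $q$ is good whenever $q+q^t$ is.
\item[(b)] $t*r$ for $r\in\T$, since the algebra generated by $a_t$ and $a_r$ lies in $V^\circ$.
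\item[(c)] The class of $xa_r$, if $x\in\VA$, $a_tx=0$ and $t*r=0$. Indeed, by the fusion law $\ad(x)$ preserves each eigenspace of $\ad(a_t)$. So $a_t(xa_r)=x(a_ta_r)$, which is a product of two elements of $\VA$.
\end{enumerate}
By Lemma~\ref{spanned}, it suffices to show that $\bw(I)$, which is defined up to sign, is good for every $5$-set $I$. Up to $C_G(t)$ there are six such sets.

The class $\bw(1,2,3,4,5)$ is good by (b), and $\bw(1,2,5,6,7)$ is good by (a), as $t$ negates it. The classes $\bw(5,6,7,8,9)$ and $\bw(1,5,6,7,8)$ are good by (c), with $x=a_{(5,6)(7,8)}$ and with $r=(6,7)(8,9)$ and $r=(1,5)(6,7)$ respectively.

For the other two sets, put
$$
x=a_{(1,3)(5,6)}+a_{(2,4)(5,6)}+\tfrac14a_{(1,4)(2,3)}-\tfrac1{16}a_t .
$$
This is the vector $a_1+a_{-1}+\frac14a_2-\frac1{16}a_0$ of a $4B$-algebra with $a_0=a_t$, and Table~\ref{NS} gives $a_tx=0$. Each of the following three involutions $r$ has $t*r=0$, so the classes listed are good by (c).
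$$
\begin{array}{c|l}
r&\text{class of }xa_r\\ \hline
(1,5)(6,7)&\pm\bw(1,3,5,6,7)\\
(1,2)(5,7)&\pm3(q+q^t),\ \text{ where } q=\bu(1,2,3\mid5,6,7)\\
(1,2)(3,5)&\pm\bw(1,2,3,5,6)\pm3\bu(1,2,4\mid3,5,6)\pm\frac14\bw(1,2,3,4,5)
\end{array}
$$
The first row settles $I=\{1,3,5,6,7\}$.

Finally, put $w=\bw(1,2,3,5,6)$ and $u=\bu(1,2,3\mid5,6,4)$. By the second row and (a), $\bu(1,2,3\mid5,6,p)$ is good for $p=7$, and hence for all $p\geq7$. So $w-u$ is good by Lemma~\ref{wlemma}(3). On the other hand $\bu(1,2,4\mid3,5,6)=\pm u^t$. So by the third row and (a), one of $w+3u$ and $w-3u$ is good. In either case $w$ is good.
\end{proof}

\begin{lemma}\label{res}
Let $t,r\in\Xb$, and let $v\in V^\circ$ be fixed by $t$. Then $(a_ta_r)v\in V^\circ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bit}, $V^\circ$ is the direct sum of its intersections with the eigenspaces $V_\mu$ of $\ad(a_t)$. So we may assume that $v$ lies in $V_1+V_0$ or in $V_{1/4}$. In the Norton--Sakuma algebra of $a_t$ and $a_r$, write
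$$a_r+a_{r^t}=\lambda a_t+x_0+x_{1/4}$$
with $\lambda\in\R$ and $x_\mu\in V_\mu$. By Lemma~\ref{bit}, $x_0v+x_{1/4}v\in V^\circ$. By the fusion law, one of these two summands lies in $V_1+V_0$ and the other in $V_{1/4}$. Hence both lie in $V^\circ$. Since
$$a_ta_r=\tfrac\lambda2a_t+\tfrac18x_{1/4}+\tfrac1{64}(a_r-a_{r^t}),$$
the claim follows from Lemma~\ref{bit}.
\end{proof}

\begin{proposition}\label{closed}
$V=V^\circ$.
\end{proposition}

\begin{proof}
We claim that if $U\subseteq V^\circ$ is a $G$-submodule with $\VA U\subseteq V^\circ$, then $V^\circ U\subseteq V^\circ$. By Lemma~\ref{spanned} and conjugation, it suffices to show that $wU\subseteq V^\circ$ for $w=w_{(1,2,3,4,5)}$.

Let $K$ be the Klein four-group whose involutions have support $\{1,2,3,4\}$. Every character of $K$ is trivial on some involution, so $U$ is spanned by vectors $v$ fixed by some involution $t\in K$. Given $t$, choose $r\in\Xb$ such that $tr$ is a $5$-cycle on $\{1,\dots,5\}$. By Lemma~\ref{wlemma}(1), $w\in\pm a_ta_r+\VA$. So $wv\in V^\circ$ by Lemma~\ref{res} and the hypothesis on $U$. This proves the claim.

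The claim applies to $U=\VA$, and gives $\VA V^\circ\subseteq V^\circ$. It therefore applies to $U=V^\circ$. So $V^\circ$ is a subalgebra, and it contains the generators of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{VA}, \ref{Q} and~\ref{closed}, every admissible algebra has dimension $3498+462=3960$ and satisfies (2) and (3). The summands in (2) are irreducible for $G$, because none of the nine partitions is self-conjugate. By Proposition~\ref{adm}, all this applies to every $2A$-Majorana representation.

Let $V$ and $V'$ afford two such representations, with axes $a_t$ and $a'_t$. Let $D$ be the subalgebra of $V\oplus V'$ generated by the idempotents $d_t=(a_t,a'_t)$. Give $D$ the diagonal action of $G$ and the average of the two forms. The $d_t$ obey the fusion law in $V\oplus V'$, and hence in $D$. The pairs $a_r,a_s$ and $a'_r,a'_s$ generate Norton--Sakuma algebras of the same type, so $d_r,d_s$ generate a diagonal copy of that algebra. Conditions M2--M5 hold componentwise. Thus $D$ is admissible, and $\dim D=3960$.

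The projections of $D$ to $V$ and $V'$ are surjective, so they are isomorphisms. They give a $G$-equivariant algebra isomorphism $V\to V'$ sending $a_t$ to $a'_t$. It is an isometry, because the form is determined by the product and the axes. Indeed, $V$ is spanned by the $a_ra_s$, we have $(a_ra_s,v)=(a_r,a_sv)$, and by primitivity $(a_r,x)a_r$ is the component of $x$ in the $1$-eigenspace of $\ad(a_r)$. So the two representations are equivalent.

Finally, the embedding in (1) affords a $2A$-Majorana representation. This proves existence and, by uniqueness, assertion (1).
\end{proof}

\end{document}
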